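\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bq}{\mathbf Q}
\newcommand{\bh}{\mathbf H}
\newcommand{\tR}{\widetilde{\mathbf R}}
\newcommand{\tC}{\widetilde{\mathbf C}}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\HFK}{\widehat{HFK}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ext}{\operatorname{Ext}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem*{add}{Addendum}

\begin{document}
\title[The intersection forms of spin 4--manifolds]
{On the intersection forms of spin 4--manifolds bounded by rational homology 3--spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Spin 4--manifold, L--space, Heegaard Floer homology, 10/8 theorem}

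\begin{abstract}
We prove two inequalities of 10/8 type for spin 4--manifolds bounded by arbitrary rational homology 3--spheres, in which the boundary enters only through the gradings of its Heegaard Floer homology. The first is sharp for every value of $b^+$. The second extends Ue's theorem on spherical 3--manifolds to all L--spaces, with the constants of the $10/8+4$ theorem, and constrains characteristic disks in terms of knot Floer homology.
\end{abstract}
\maketitle

Ue \cite{U1} attached an integer $\delta(S,c)$ to a spherical 3--manifold $S$ with a spin structure $c$. He proved that a spin 4--manifold $Y$ bounded by $(S,c)$ with $\sign Y=\delta(S,c)-16k$, $k\ge1$, has $b^+(Y)\ge 2k+1$, and deduced that $\sign Y=\delta(S,c)$ if $Y$ is definite and $|\delta(S,c)|\le18$. Manolescu \cite{M2} and J.~Lin \cite{JL} later found inequalities of this kind for all rational homology spheres. Their correction terms are defined by the equivariant K--theory of the Seiberg--Witten Floer spectrum, and are hard to determine. Explicit bounds are known for Seifert manifolds \cite{U3}, for manifolds with a given orbifold filling \cite{U4}, and for almost rational plumbed manifolds, whose Floer spectra were computed by Dai, Sasahira and Stoffregen \cite{DSS}. Using that computation, Hakamada \cite{Ha} recently extended the $10/8+4$ theorem of Hopkins, Lin, Shi and Xu \cite{HLSX} to connected sums of almost rational manifolds. There are also inequalities of F.~Lin \cite{FL} that need only Floer homology, but they concern the case $b^+\le2$.

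In this paper we show that ordinary Floer homology suffices for every $b^+$ and every rational homology sphere. If $Y$ is a spin 4--manifold bounded by the disjoint union or the connected sum of rational homology spheres $(M_i,c_i)$, we prove that
\[ b^+(Y)\ge-\frac18\sign Y-\frac12\sum_i e(M_i,c_i), \]
where $e(M_i,c_i)$ is the top degree of $\HF(M_i,c_i;\bz_2)$, rounded down to the parity of the $d$--invariant. Equality occurs for every value of $b^+$. We also prove a companion inequality with the constants of \cite{HLSX} (Theorem \ref{main}). It implies that the strongest known form of Ue's inequality holds for every L--space, with $\delta=-4d$ (Theorem \ref{Lspace}). This covers, for example, the double branched covers of all alternating knots. It also extends Hakamada's inequality to all negative definite plumbing trees, and gives a slicing obstruction that can be read off from knot Floer homology (Theorem \ref{disk}). For definite fillings of L--spaces we list all possible pairs $(\delta,\sign Y)$ with $|\delta|\le74$.

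The method is to replace the Floer spectrum by a standard one by obstruction theory. With mod 2 homology this is possible only up to an odd multiple, so we first show that odd multiples do no harm. All manifolds are smooth, compact and oriented, and all 4--manifolds are connected.

\section{The odd degree version of the 10/8 theorem}

Let $G=\mathrm{Pin}(2)=S^1\cup jS^1$. It acts on the quaternions $\bh$ by left multiplication, and on a real line $\tR$ through $G/S^1=\{\pm1\}$. We work with $G$--spectra indexed on a complete universe, and write $[\ ,\ ]^G$ for stable homotopy classes. For a representation $V$, let $S(V)$ be the unit sphere and $a_V\colon S^0\to S^V$ the inclusion. Put $q(0)=0$, $q(1)=3$, and for $k\ge2$
\[ q(k)=\begin{cases}2k+2&(k\equiv1,2,5,6\pmod 8),\\ 2k+3&(k\equiv3,4,7\pmod 8),\\ 2k+4&(k\equiv0\pmod 8).\end{cases} \]
Thus $q(k)=3k$ for $k\le3$, and $q(4)=11$. We start from the following theorem.

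\begin{thm}[{\cite{Fu}, \cite[Theorems 1.16 and 1.21]{HLSX}}]\label{hlsx}
Let $k\ge1$. If there is a stable $G$--map $\gamma\colon S^{k\bh}\to S^{b\tR}$ with $\gamma\circ a_{k\bh}=a_{b\tR}$, then $b\ge q(k)$.
\end{thm}

For a $G$--space $A$, let $\widetilde A$ be the cofiber of $A_+\to S^0$. We say that a stable map $g\colon S^0\to E$ \emph{vanishes on $A$} if its image in $[A_+,E]^G$ is zero, or equivalently if $g$ extends over $\widetilde A$. We have $\widetilde{S(V)}=S^V$, and $\widetilde{A*B}\simeq\widetilde A\wedge\widetilde B$ for the join. Hence
\begin{equation}\label{join}
\text{if $g$ vanishes on $A$ and $g'$ on $B$, then $g\wedge g'$ vanishes on $A*B$.}
\end{equation}
Since $\dim G=1$, the Wirthm\"uller isomorphism gives $[S^0,G_+\wedge S^i]^G=\pi_0(S^{i+1})=0$ for $i\ge0$. By induction over cells, $[S^0,S(m\bh)_+\wedge S^V]^G=0$. Hence
\begin{equation}\label{inj}
\text{multiplication by $a_{m\bh}$ is injective on $[S^0,S^V]^G$.}
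\end{equation}

\begin{prop}\label{oddsphere}
Let $V=b\tR\oplus m\bh$ with $b,m\ge0$, and let $k\ge1$. If an odd multiple of $a_V$ vanishes on $S((m+k)\bh)$, then $b\ge q(k)$.
\end{prop}

\begin{proof}
Put $A=S((m+k)\bh)$, and suppose first that $b\ge1$. Let $\tau\in[S^0,S^0]^G$ be the composite of the transfer $S^0\to(G/S^1)_+$ and the projection $(G/S^1)_+\to S^0$. Its underlying degree is 2, so $2-\tau$ acts as zero on $[G_+\wedge S^i,S^V]^G=\pi_i(S^V)$. Since $A$ is a finite free $G$--complex, $2-\tau$ acts nilpotently on $[A_+,S^V]^G$. On the other hand $(G/S^1)_+\to S^0\to S^{\tR}$ is a cofiber sequence, so $\tau a_{\tR}=0$ and $(2-\tau)a_V=2a_V$. Thus the image of $a_V$ in $[A_+,S^V]^G$ is killed by a power of 2. It is also killed by an odd number, so it is zero.

Therefore $a_V$ extends to a map $S^{(m+k)\bh}\to S^V$. Let $\gamma\colon S^{k\bh}\to S^{b\tR}$ be its desuspension by $m\bh$. The classes $\gamma\circ a_{k\bh}$ and $a_{b\tR}$ agree after multiplication by $a_{m\bh}$, so they agree by (\ref{inj}). Theorem \ref{hlsx} gives $b\ge q(k)$.

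If the hypothesis held with $b=0$, then after multiplication by $a_{\tR}$ it would hold with $b=1$. This is impossible since $q(k)>1$.
\end{proof}

We need a similar statement for the $s$--fold join $G^{*s}=G*\dots*G$. The representation ring $R(G)$ is generated by the K--theoretic Euler classes $w=1-\tC$ and $z=2-\bh$ of $\tC=\tR\otimes\mathbf C$ and $\bh$ (see \cite{M2}). Its augmentation ideal is $J=(w,z)$. Let $F^s$ be the kernel of $R(G)\to K_G(G^{*s})$.

\begin{prop}\label{milnor}
We have $F^{2s}=J^s$ for all $s\ge1$.
\end{prop}

\begin{proof}
The spaces $G^{*s}/G$ form the Milnor filtration of $BG$. Consider the associated Rothenberg--Steenrod spectral sequence in $\bz_2$--graded K--theory \cite{RS}, \cite{Se}. It is a spectral sequence of rings, and $\bigoplus F^s/F^{s+1}$ embeds as a ring in the part of $E_\infty$ of even total degree. Since $K_*(G)$ is free abelian, $E_2^s=\Ext^s_{K_*(G)}(\bz,\bz)$.

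The Pontrjagin ring $K_*(G)$ is the twisted group ring $\Lambda[x]\rtimes\bz_2$. Here $x$ generates $K_1(S^1)$, and the generator $j$ of $\bz_2$ acts by $x\mapsto-x$. We have $\Ext_{\Lambda[x]}(\bz,\bz)=\bz[u]$, where $u$ has filtration 1 and even total degree, and $j$ acts by $u\mapsto-u$. The change of rings spectral sequence preserves the extra grading by powers of $x$, so it collapses without extension problems. Thus
\[ E_2^s=\bigoplus_{i+l=s}H^i(\bz_2;\bz u^l), \]
and the total degree of a summand is $i$ mod 2. If $i$ is even, the summand vanishes unless $l$ is even. So the even part of $E_2$ is
\[ \bz[u^2,\omega]/(2\omega), \]
where $\omega$ generates $H^2(\bz_2;\bz)$. Both generators have filtration 2. In particular $F^{2s-1}=F^{2s}$ for all $s\ge1$, and $F^2=F^1=J$.

It follows that $z$ and $w$ determine permanent cycles $[z],[w]\in\bz u^2\oplus\bz_2\omega$. The corresponding spectral sequence for $S^1$ has $E_2=\bz[u]$, with $u$ represented by $1-t$ for the standard character $t$. On $S^1$ we have $z=-t^{-1}(1-t)^2$ and $w=0$. Hence $[z]\equiv-u^2$ and $[w]\equiv0$ modulo $\omega$.

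We claim that $[w]=\omega$. The space $G^{*3}$ is simply connected, and $S(\bh)$ is a free $G$--complex with the 2--dimensional orbit space $\mathbf{RP}^2$. So there is a $G$--map $S(\bh)\to G^{*3}$. The image of $w$ in $K_G(S(\bh))=K(\mathbf{RP}^2)$ is nonzero, because the complexified tautological line bundle has $c_1\ne0$. Hence $w\notin F^3$, which proves the claim.

Thus the permanent cycles $[z]$ and $[w]$ generate the even part of $E_2$, and hence that of $E_\infty$. This means that $F^{2s}=J^s+F^{2s+2}$ for all $s$. By iteration, $F^{2s}=J^s+F^{2n}$ for all $n\ge s$. By the Atiyah--Segal theorem \cite[Theorem 2.1]{AS}, the maps $R(G)/J^n\to K_G(G^{*n})$ form an isomorphism of pro-rings. In particular $F^{2n}\subset J^s$ for large $n$, and so $F^{2s}=J^s$.
\end{proof}

\begin{prop}\label{oddjoin}
Let $V=b\tR\oplus m\bh$ with $b,m\ge0$. If an odd multiple of $a_V$ vanishes on $G^{*s}$, then $s\le b+2m$.
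\end{prop}

\begin{proof}
Suppose that $Na_V$ vanishes on $G^{*s}$, with $N$ odd. By (\ref{join}), $N^2a_{2V}$ vanishes on $G^{*2s}$. Pulling back the Bott class of $2V=b\tC\oplus2m\bh$, we find $N^2w^bz^{2m}\in F^{2s}=J^s$. The characters of $w$ and $z$ both take the value 2 at $j$. Hence $2^s$ divides $N^22^{b+2m}$.
\end{proof}

\section{Contributions from the boundary to the 10/8 inequality}

Let $(M,c)$ be a rational homology 3--sphere with a spin structure. Heegaard Floer groups are taken with $\bz_2$ coefficients, and $d(M,c)$ denotes the correction term of \cite{OS1}, so that the boundary of the negative definite $E_8$ plumbing has $d=2$. The group $\HF(M,c)$ is finite dimensional, lies in degrees in $d(M,c)+\bz$, and is nonzero in degree $d(M,c)$. If $(M,c)$ bounds a spin 4--manifold $Y$, then by \cite{OS1}
\begin{equation}\label{parity}
d(M,c)\equiv-\tfrac14\sign Y\pmod 2 .
\end{equation}

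\begin{defn}
Let $d^+(M,c)$ be the largest degree in which $\HF(M,c)$ is nonzero. Let $e(M,c)$ be the largest element of $d(M,c)+2\bz$ that does not exceed $d^+(M,c)$.
\end{defn}

Thus $d\le e\le d^+\le e+1$, and $e=d$ whenever $d^+\le d+1$. The next proposition collects what we use from gauge theory.

\begin{prop}[\cite{M1}, \cite{M2}, \cite{Kh}, \cite{LM}]\label{swf}
To $(M,c)$ one can attach a finite pointed $G$--complex $C$, an integer $l\ge0$ and an arbitrarily large rational number $n$ with the following properties. Put $E=\Sigma^{-l\tR}\Sigma^\infty C$.
\begin{enumerate}
\item The fixed set $C^{S^1}$ is $G$--homotopy equivalent to $S^{l\tR}$, and $G$ acts freely on its complement. We denote by $\iota\colon S^0\to E$ the map given by the inclusion of $C^{S^1}$.
\item $H_{4n-i}(E;\bz_2)\cong\HF_i(M,c)$ for all $i$.
\item Let $Y$ be a spin 4--manifold with $b_1(Y)=0$ whose boundary components are rational homology spheres $(M_i,c_i)$, $1\le i\le r$, with data $(E_i,\iota_i,n_i)$. Then $m=\frac1{16}\sign Y+\sum n_i$ is an integer. If $m\ge0$, there is a stable $G$--map
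\[ f\colon E_1\wedge\dots\wedge E_r\to S^V,\qquad V=b^+(Y)\tR\oplus m\bh, \]
such that $f\circ(\iota_1\wedge\dots\wedge\iota_r)=a_V$.
\end{enumerate}
\end{prop}

Here $C$ is a Conley index for $-M$, and the formal desuspension $\Sigma^{-n\bh}E$ is Manolescu's spectrum $SWF(-M,c)$. One increases $n$ by suspending $C$ by $\bh$. Statement (2) combines the duality between $\HF(M)$ and $\HF(-M)$ with the isomorphism $\widetilde H_*(SWF)\cong\HF$ of Lidman and Manolescu \cite{LM}. The latter uses the equivalence of monopole and Heegaard Floer homology \cite{KLT}, \cite{CGH}, and the absolute gradings agree by \cite{CG}, \cite{HR}, \cite{R}.

The map $f$ is the relative Bauer--Furuta invariant of $Y$, with all boundary components regarded as incoming. Disconnected boundaries are treated in \cite{Kh}; see also \cite{Sto}. On $S^1$--fixed sets a representative of $f$ is induced by a linear injection with cokernel $b^+(Y)\tR$. This gives the identity in (3) after multiplication by a power of $a_\bh$, which can be cancelled by (\ref{inj}).

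The link between (2) and \S1 is the following observation.

\begin{prop}\label{obstruction}
Let $A$ be a finite free $G$--complex with $\dim A/G\le p$, and let $E$ be a finite $G$--spectrum with $H_i(E;\bz_2)=0$ for $i\le p$. Then every stable $G$--map $S^0\to E$ has an odd multiple that vanishes on $A$.
\end{prop}

\begin{proof}
The groups $H_i(E;\bz)$ are finitely generated, so they are finite of odd order for $i\le p$. By Serre's form of the Hurewicz theorem, so are the groups $\pi_i(E)=[G_+\wedge S^i,E]^G$ for $i\le p$. The complex $A$ consists of finitely many cells $G\times D^i$ with $i\le p$. By induction over the cells, $[A_+,E]^G$ is finite of odd order.
\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $Y$ be a spin 4--manifold whose boundary is the disjoint union, or the connected sum, of rational homology 3--spheres with spin structures $(M_i,c_i)$, $1\le i\le r$.
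\begin{enumerate}
\item We have
\[ b^+(Y)\ge-\frac18\sign Y-\frac12\sum_{i=1}^re(M_i,c_i). \]
\item If integers $k\ge1$ and $h\ge0$ satisfy
\[ -\frac14\sign Y-\sum_{i=1}^rd^+(M_i,c_i)\ge4k-1-h, \]
then $b^+(Y)\ge q(k)-h$.
\end{enumerate}
\end{thm}

\begin{proof}
A connected sum is turned into a disjoint union by attaching 3--handles, and $b_1(Y)$ is made zero by spin surgery on loops. Neither operation changes $b^\pm(Y)$. So we are in the situation of Proposition \ref{swf}(3), and we take all $n_i$ large. Write $b=b^+(Y)$, $d_i^+=d^+(M_i,c_i)$ and $e_i=e(M_i,c_i)$. By Proposition \ref{swf}(2), $E_i$ has no mod 2 homology below degree $4n_i-d_i^+$.

(1) Put $s_i=2n_i-e_i/2>0$. Applying (\ref{parity}) and the integrality in Proposition \ref{swf}(3) to a spin filling of $(M_i,c_i)$ alone, we see that $4n_i\equiv d(M_i,c_i)\pmod2$. Hence $s_i$ is an integer. We have
\[ 4n_i-d_i^+\ge2s_i-1,\qquad \dim G^{*s_i}/G=2s_i-2 . \]
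By Proposition \ref{obstruction}, an odd multiple of $\iota_i$ vanishes on $G^{*s_i}$. By (\ref{join}), an odd multiple of $\iota_1\wedge\dots\wedge\iota_r$ vanishes on $G^{*s}$, where $s=\sum s_i$. Composing with $f$, we find that the same holds for $a_V$. Proposition \ref{oddjoin} now gives
\[ 2\sum n_i-\frac12\sum e_i=s\le b+2m=b+\frac18\sign Y+2\sum n_i , \]
which is the first claim.

(2) Put $E=S^{h\tR}\wedge E_1\wedge\dots\wedge E_r$ and $V'=(b+h)\tR\oplus m\bh$. Then $a_{V'}$ factors through $E$. By the K\"unneth formula, $E$ has no mod 2 homology below degree
\[ h+\sum(4n_i-d_i^+)=h+4m-\frac14\sign Y-\sum d_i^+\ge4(m+k)-1 . \]
The orbit space $S((m+k)\bh)/G$ has dimension $4(m+k)-2$. By Proposition \ref{obstruction}, an odd multiple of $a_{V'}$ vanishes on $S((m+k)\bh)$. Proposition \ref{oddsphere} gives $b+h\ge q(k)$.
\end{proof}

When $\HF(M,c)$ is as small as possible, the congruence (\ref{parity}) can be refined. This is known from $\mathrm{Pin}(2)$ Floer homology (see \cite{FL}), and we include a direct proof.

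\begin{prop}\label{rochlin}
If $\dim\HF(M,c)=1$ and $(M,c)$ bounds a spin 4--manifold $Y$, then $\sign Y\equiv-4d(M,c)\pmod{16}$.
\end{prop}

\begin{proof}
Put $\nu=4n-d(M,c)$. Since $n+\frac1{16}\sign Y$ is an integer, it suffices to show that 4 divides $\nu$. The complex $C$ has the mod 2 homology, and hence the rational homology, of $S^{\nu+l}$. The fixed set of $j$ is homotopy equivalent to $S^0$. By the Lefschetz formula, $j$ acts on $\widetilde H^{\nu+l}(C;\bq)$ by $(-1)^{\nu+l}$.

The Borel cohomology $\widetilde H^*_{S^1}(C;\bq)$ is a free $\bq[U]$--module on one generator of degree $\nu+l$, on which $j$ acts by the same sign. By the localization theorem this generator restricts nontrivially to $C^{S^1}$. So $\nu$ is even, and the restriction is a nonzero multiple of $U^{\nu/2}$ times the generator of $\widetilde H^l(S^{l\tR};\bq)$. As $j$ sends $U$ to $-U$, it acts on this class by $(-1)^{\nu/2+l}$. Hence $\nu/2$ is even.
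\end{proof}

\begin{rem}
Composing the Bauer--Furuta invariant with a map to or from a representation sphere, in order to apply \cite{HLSX}, is the method of Hakamada \cite{Ha}. There the map comes from the explicit spectra of \cite{DSS}. Here it comes from equivariant obstruction theory of a standard kind \cite{tD}, so the spectrum need not be known. Evaluation of characters at $j$ goes back to Furuta \cite{Fu}. The closest precedent for Theorem \ref{main}(1) is \cite[Corollary 1.5]{DSS}, which computes Manolescu's $\kappa$ for certain connected sums of almost rational manifolds. Its hypothesis excludes the summand $\Sigma(2,3,7)$ used below.
\end{rem}

\section{Some applications}

Put $\delta(M,c)=-4d(M,c)$. If $M$ bounds the plumbing $P(\Gamma)$ of a tree $\Gamma$, then $c$ determines a set of vertices, its Wu set, such that $c$ extends over the complement of the corresponding spheres. If $\xi$ is the sum of these spheres, the Neumann--Siebenmann invariant $\overline\mu(M,c)=(\sign P(\Gamma)-\xi\cdot\xi)/8$ does not depend on $\Gamma$. If $\pm M$ is the link of a rational singularity, then $M$ is an L--space \cite{N} and
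\begin{equation}\label{mubar}
\delta(M,c)=8\overline\mu(M,c)
\end{equation}
by \cite{Sti}, \cite{DM}. In particular, for a spherical manifold $\delta$ is the invariant of \cite{U1} (see \cite[Proposition 8]{U1} and \cite{U2}).

\begin{thm}\label{Lspace}
Let $M$ be an L--space over $\bz_2$ with a spin structure $c$, or more generally a rational homology 3--sphere with $\dim\HF(M,c)=1$. Put $\delta=\delta(M,c)$, and let $Y$ be a spin 4--manifold bounded by $(M,c)$.
\begin{enumerate}
\item There is an integer $k\ge0$ such that either $\sign Y=\delta-16k$ and $b^+(Y)\ge q(k)$, or $\sign Y=\delta+16k$ and $b^-(Y)\ge q(k)$.
\item If $Y$ is definite, then $\sign Y=\delta-16k\sgn\delta$ for some $k\ge0$ with $16k+q(k)\le|\delta|$. In particular $k\le|\delta|/19$ if $|\delta|\le74$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{rochlin}, after reversing orientations if necessary, $\sign Y=\delta-16k$ with $k\ge0$. Since $d^+=d$, we have $-\frac14\sign Y-d^+=4k$. If $k\ge1$, Theorem \ref{main}(2) with $h=0$ gives $b^+(Y)\ge q(k)$. This proves (1).

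For (2) we may assume that $b^-(Y)=0$. Then (1) gives $\delta-16k=\sign Y=b^+(Y)\ge q(k)$ for some $k\ge0$. Finally, $16k+q(k)$ equals $19k$ for $k\le3$ and is at least 75 for $k\ge4$.
\end{proof}

The following examples show that Theorem \ref{main}(1) is sharp, and that so is Theorem \ref{Lspace}(2) in the range $|\delta|\le74$.

\begin{add}\leavevmode
\begin{enumerate}
\item For every $r\ge0$, equality holds in Theorem \ref{main}(1) for some $Y$ with $b^+(Y)=r$.
\item Let $\delta$ and $k$ be integers with $0\le19k\le\delta$. Then some connected sum of lens spaces $(M,c)$ with $\delta(M,c)=\delta$ bounds a positive definite spin 4--manifold of signature $\delta-16k$. If $\delta\ge20k-1$, we can take $M=L(\delta+1,1)$.
\end{enumerate}
\end{add}

\begin{proof}
(1) For $r=0$ take the 4--ball. Let $P$ be the plumbing of $(-2)$--spheres along the star-shaped tree with branches of lengths 1, 2 and 6. It is spin, with $\sign P=-8$, $b^+(P)=1$ and $\partial P=-\Sigma(2,3,7)$. By \cite{OS1}, $d(\partial P)=0$ and $\HF(\partial P)$ lies in degrees 0 and 1. So $e(\partial P)=0$, and the boundary connected sum of $r$ copies of $P$ gives equality.

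(2) Ballinger \cite[Theorem 4.2]{Ba} constructed a characteristic sphere of self-intersection 20 in $\sharp4\CP^2$. Take the connected sum of $k$ copies of this pair and $t$ copies of $(\CP^2,\CP^1)$, where $k+t>0$. We obtain a characteristic sphere of self-intersection $p=20k+t$ in $\sharp(4k+t)\CP^2$. Its exterior $Y_{k,t}$ is spin and positive definite, with signature $4k+t-1$. The boundary is $L(p,1)$, the boundary of the disk bundle of Euler number $-p$. The induced spin structure does not extend over that bundle, since $\sharp(4k+t)\CP^2$ is not spin. So (\ref{mubar}) gives
\[ \delta(\partial Y_{k,t})=p-1=\sign Y_{k,t}+16k . \]
If $\delta\ge20k-1$, take $Y_{k,\delta-20k+1}$. In general take the boundary connected sum of $Y_{0,\delta-19k+1}$ and $k$ copies of $Y_{1,0}$.
\end{proof}

\begin{rem}\leavevmode
\begin{enumerate}
\item For spherical $M$, Theorem \ref{Lspace}(2) with $|\delta|\le18$ is \cite[Theorem 2(2)]{U1}, and $Y_{1,0}$ shows that 18 cannot be replaced by 19. The bounds $q(k)$ for spherical $M$ already follow from \cite{HLSX} and \cite{Ha}, and we do not improve them. For general L--spaces, the bound $b^\pm\ge3$ for $k\ge1$ follows from \cite{FL}. The new point is the bound for all $k$.
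\item If $M$ is required to be a single spherical manifold, three pairs with $0\le\delta\le74$ remain undecided, namely $(\delta,\sign Y)=(38,6)$, $(57,9)$ and $(58,10)$.
\end{enumerate}
\end{rem}

Next we turn to plumbed manifolds that are not L--spaces. Every negative definite tree becomes the graph of a rational singularity when the weights of sufficiently many vertices are lowered, and lowering them further keeps it rational \cite{N}.

\begin{cor}\label{plumbing}
Let $\Gamma$ be a negative definite tree that can be made rational by lowering the weights of $\ell$ vertices, and let $M=\partial P(\Gamma)$. If $(M,c)$ bounds a spin 4--manifold $Y$ with $\sign Y=8\overline\mu(M,c)-16k$, $k\ge1$, then $b^+(Y)\ge q(k)-\ell$.
\end{cor}

\begin{proof}
Lower the weights of these vertices $v_1,\dots,v_\ell$ by a large even number $2n$, to obtain a rational graph $\Gamma'$. Form $\Gamma''$ from $\Gamma'$ by joining each $v_i$ to a new vertex $x_i$ of weight 0, and $x_i$ to a new vertex $y_i$ of weight $2n$. Absorbing the vertices of weight 0 shows that $\partial P(\Gamma'')=M$. Since $y_i$ has even weight and its only neighbor is $x_i$, the Wu set of $c$ in $\Gamma''$ does not contain $x_i$.

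Let $W$ be the complement in $P(\Gamma'')$ of interior copies of $P(\Gamma')$ and of the disk bundles of the $y_i$. Then $b_2(W)=\ell$, and $c$ extends over $W$. The spin manifold $Y'=Y\cup(-W)$ is bounded by $\partial P(\Gamma')$ and $\ell$ lens spaces, all of which are L--spaces. By (\ref{mubar}) and the additivity of the signature, the sum of their invariants $\delta$ is
\[ 8\overline\mu(M,c)-\sign W=\sign Y'+16k . \]
Theorem \ref{main}(2) gives $q(k)\le b^+(Y')\le b^+(Y)+\ell$.
\end{proof}

\begin{rem}
The almost rational graphs are those for which one can take $\ell\le1$. They satisfy $d^+=d$ by N\'emethi's computation \cite{N}. So if in addition $d=-2\overline\mu$, Theorem \ref{main}(2) applies directly and nothing is subtracted from $q(k)$. Treating the summands of a connected sum separately in these two ways, we recover \cite[Theorems 1.1 and 1.2]{Ha}.
\end{rem}

Finally we apply Theorem \ref{main} to disks bounded by knots. For a knot $K\subset S^3$, let $\HFK_i(K,s)$ be its knot Floer homology in Maslov grading $i$ and Alexander grading $s$, and put
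\[ t(K)=\min\{\,s+|s|-i \mid \HFK_i(K,s)\ne0\,\}. \]

\begin{thm}\label{disk}
Let $X$ be a closed 4--manifold. Suppose that $K\subset\partial D^4$ bounds a smoothly embedded disk $\Delta$ in $D^4\sharp X$ whose mod 2 class is dual to $w_2(X)$. Put
\[ \alpha=\tfrac14(\Delta\cdot\Delta-\sign X)+t(K). \]
Then $b^+(X)\ge q(k)-h$ for all integers $k\ge1$, $h\ge0$ with $\alpha\ge4k-1-h$. In particular $b^+(X)>\alpha/2$ if $\alpha>0$.
\end{thm}

\begin{proof}
Connected sum with $(\overline{\CP}^2,\overline{\CP}^1)$ keeps $\Delta$ characteristic, lowers $\Delta\cdot\Delta$ by one, and changes neither $\alpha$ nor $b^+(X)$. So we may assume that $\Delta\cdot\Delta=-p$ with $p$ large and odd. The exterior $Y$ of $\Delta$ is spin, with $b^+(Y)=b^+(X)$ and $\sign Y=\sign X+1$. Its boundary is the surgery $S^3_p(K)$, which has a unique spin structure $c$.

By the large surgery formula \cite[\S4]{OS2}, $\HF(S^3_p(K),c)$ is the homology of the subquotient of $CFK^\infty(K)$ on which the larger of the two filtration indices is zero, with degrees raised by $(p-1)/4$. Use a reduced model of $CFK^\infty(K)$, which is generated by $\HFK(K)$. A generator $x\in\HFK_i(K,s)$ contributes to this subquotient the single element $U^{\max(s,0)}x$, of degree $i-s-|s|$. Hence $d^+(S^3_p(K),c)\le(p-1)/4-t(K)$, and
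\[ -\tfrac14\sign Y-d^+(S^3_p(K),c)\ge-\tfrac14(\sign X+1)-\tfrac14(p-1)+t(K)=\alpha . \]
The first claim follows from Theorem \ref{main}(2).

Since $\Delta\cdot\Delta\equiv\sign X\pmod8$, the number $\alpha$ is an integer. If $\alpha>0$, take $k=\lceil\alpha/4\rceil$ and $h=\max(0,4k-1-\alpha)\le2$. Then $b^+(X)\ge2k+1-h>\alpha/2$.
\end{proof}

\begin{cor}
Let $K_n$ be the connected sum of $n\ge1$ copies of the positive untwisted Whitehead double of the right-handed trefoil. If $K_n$ bounds a smooth null-homologous disk in $D^4\sharp m(S^2\times S^2)$, then $m>n/2$.
\end{cor}

\begin{proof}
By Hedden's computation \cite{He}, $\HFK_i(K_1,s)$ vanishes unless $s-i$ is 1 or 2. The K\"unneth formula \cite{OS2} shows that $s-i\ge n$ on the support of $\HFK(K_n)$. Thus $\alpha=t(K_n)\ge n$.
\end{proof}

\begin{rem}
The knots $K_n$ have trivial Alexander polynomial, so they are topologically slice by Freedman's theorem. The least possible $m$ is the smooth version of the stabilizing number of Conway and Nagel \cite{CN}. That the smooth and topological versions can differ was shown by Konno, Miyazawa and Taniguchi \cite{KMT}. Earlier slicing obstructions of 10/8 type use a spin filling of the 0--surgery \cite{DV}, \cite{MMP}, or a Floer spectrum of a branched cover \cite{KMT}, \cite{Ha}. For the unknot, Theorem \ref{disk} is Acosta's estimate on characteristic spheres, discussed at the end of \cite{U1}, with the constants of \cite{HLSX}.
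\end{rem}

\begin{thebibliography}{HLSX}
\bibitem[AS]{AS} M.~F. Atiyah, G.~B. Segal, \emph{Equivariant K-theory and completion}, J. Differential Geom. 3 (1969).
\bibitem[Ba]{Ba} W. Ballinger, \emph{Configurations of spheres in $\#^n\mathbb{C}P^2$}, arXiv:2209.12851.
\bibitem[CGH]{CGH} V. Colin, P. Ghiggini, K. Honda, \emph{Equivalence of Heegaard Floer homology and embedded contact homology via open book decompositions}, Proc. Natl. Acad. Sci. USA 108 (2011).
\bibitem[CN]{CN} A. Conway, M. Nagel, \emph{Stably slice disks of links}, arXiv:1901.01393.
\bibitem[CG]{CG} D. Cristofaro-Gardiner, \emph{The absolute gradings on embedded contact homology and Seiberg--Witten Floer cohomology}, Algebr. Geom. Topol. 13 (2013).
\bibitem[DM]{DM} I. Dai, C. Manolescu, \emph{Involutive Heegaard Floer homology and plumbed three-manifolds}, J. Inst. Math. Jussieu 18 (2019).
\bibitem[DSS]{DSS} I. Dai, H. Sasahira, M. Stoffregen, \emph{Lattice homology and Seiberg--Witten Floer spectra}, arXiv:2309.01253.
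\bibitem[tD]{tD} T. tom Dieck, \emph{Transformation groups}, de Gruyter (1987).
\bibitem[DV]{DV} A. Donald, F. Vafaee, \emph{A slicing obstruction from the 10/8 theorem}, Proc. Amer. Math. Soc. 144 (2016).
\bibitem[Fu]{Fu} M. Furuta, \emph{Monopole equation and the 11/8-conjecture}, Math. Res. Lett. 8 (2001).
\bibitem[Ha]{Ha} E. Hakamada, \emph{On intersection forms of spin 4-manifolds with AR homology sphere boundary}, arXiv:2609.35931.
\bibitem[He]{He} M. Hedden, \emph{Knot Floer homology of Whitehead doubles}, Geom. Topol. 11 (2007).
\bibitem[HLSX]{HLSX} M.~J. Hopkins, J. Lin, X.~D. Shi, Z. Xu, \emph{Intersection forms of spin 4-manifolds and the Pin(2)-equivariant Mahowald invariant}, Comm. Amer. Math. Soc. 2 (2022); arXiv:1812.04052.
\bibitem[HR]{HR} Y. Huang, V.~G.~B. Ramos, \emph{An absolute grading on Heegaard Floer homology by homotopy classes of oriented 2-plane fields}, J. Symplectic Geom. 15 (2017).
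\bibitem[Kh]{Kh} T. Khandhawit, \emph{A new gauge slice for the relative Bauer--Furuta invariants}, Geom. Topol. 19 (2015).
\bibitem[KMT]{KMT} H. Konno, J. Miyazawa, M. Taniguchi, \emph{Involutions, knots, and Floer K-theory}, arXiv:2110.09258.
\bibitem[KLT]{KLT} \c{C}. Kutluhan, Y.-J. Lee, C.~H. Taubes, \emph{HF=HM, I--V}, Geom. Topol. 24 (2020).
\bibitem[LM]{LM} T. Lidman, C. Manolescu, \emph{The equivalence of two Seiberg--Witten Floer homologies}, Ast\'erisque 399 (2018).
\bibitem[FL]{FL} F. Lin, \emph{The surgery exact triangle in Pin(2)-monopole Floer homology}, Algebr. Geom. Topol. 17 (2017).
\bibitem[JL]{JL} J. Lin, \emph{Pin(2)-equivariant KO-theory and intersection forms of spin 4-manifolds}, Algebr. Geom. Topol. 15 (2015).
\bibitem[M1]{M1} C. Manolescu, \emph{Seiberg--Witten--Floer stable homotopy type of three-manifolds with $b_1=0$}, Geom. Topol. 7 (2003).
\bibitem[M2]{M2} C. Manolescu, \emph{On the intersection forms of spin four-manifolds with boundary}, Math. Ann. 359 (2014).
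\bibitem[MMP]{MMP} C. Manolescu, M. Marengon, L. Piccirillo, \emph{Relative genus bounds in indefinite four-manifolds}, Math. Ann. 390 (2024).
\bibitem[N]{N} A. N\'emethi, \emph{On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed 3-manifolds}, Geom. Topol. 9 (2005).
\bibitem[OS1]{OS1} P. Ozsv\'ath, Z. Szab\'o, \emph{Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003).
\bibitem[OS2]{OS2} P. Ozsv\'ath, Z. Szab\'o, \emph{Holomorphic disks and knot invariants}, Adv. Math. 186 (2004).
\bibitem[R]{R} V.~G.~B. Ramos, \emph{Absolute gradings on ECH and Heegaard Floer homology}, Quantum Topol. 9 (2018).
\bibitem[RS]{RS} M. Rothenberg, N.~E. Steenrod, \emph{The cohomology of classifying spaces of H-spaces}, Bull. Amer. Math. Soc. 71 (1965).
\bibitem[Se]{Se} G.~B. Segal, \emph{Classifying spaces and spectral sequences}, Publ. Math. IH\'ES 34 (1968).
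\bibitem[Sti]{Sti} A.~I. Stipsicz, \emph{On the $\overline\mu$-invariant of rational surface singularities}, Proc. Amer. Math. Soc. 136 (2008).
\bibitem[Sto]{Sto} M. Stoffregen, \emph{Manolescu invariants of connected sums}, arXiv:1510.01286.
\bibitem[U1]{U1} M. Ue, \emph{On the intersection forms of spin 4-manifolds bounded by spherical 3-manifolds}, Algebr. Geom. Topol. 1 (2001), 549--578.
\bibitem[U2]{U2} M. Ue, \emph{The Fukumoto--Furuta and the Ozsv\'ath--Szab\'o invariants for spherical 3-manifolds}, Banach Center Publ. 85 (2009).
\bibitem[U3]{U3} M. Ue, \emph{Constraints on intersection forms of spin 4-manifolds bounded by Seifert rational homology 3-spheres in terms of $\overline\mu$ and $\kappa$ invariants}, arXiv:2206.05412.
\bibitem[U4]{U4} M. Ue, \emph{10/8-inequality for a spin 4-orbifold with boundary and its application}, arXiv:2611.31778.
\end{thebibliography}

\end{document}
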